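\documentclass[12pt]{article}

\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of the Regularity of Non-Scattering Anisotropic Inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cakoni, Vogelius and Xiao proved that if an anisotropic inhomogeneity with $C^{1,\alpha}$ boundary fails to scatter a non-degenerate incident wave, then its boundary is of class $C^{\ell+1,\alpha}$, smooth or real analytic, according to the regularity of its coefficients. We obtain all three conclusions from a single application of the inverse function theorem to the weak form of the problem. The elliptic theory required is linear and does not go beyond $C^{1,\alpha}$. No regularity theorem for nonlinear equations is used, there is no bootstrap, and analyticity needs no separate argument.
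\end{abstract}

\section{Introduction}

An inhomogeneous medium probed by a time-harmonic wave normally reveals itself through the field it scatters. It may happen, however, that a particular wave at a particular wave number produces no scattered field at all. The wave inside the medium then satisfies one boundary condition too many, and this restricts the shape of the medium. The first result of this kind concerned corners \cite{BPS}. For media with contrast only in the refractive index, it was later shown in \cite{CV,SS} that non-scattering makes the boundary a free boundary, and therefore a regular surface. The present paper concerns the corresponding theorem for anisotropic media, which is due to Cakoni, Vogelius and Xiao \cite{CVX}. Recent accounts of the subject may be found in \cite{CVsurvey,KSSsurvey}.

\medskip
\noindent
The medium occupies a bounded domain $\Omega\subset\R^d$, $d\ge2$, with outward unit normal $\nu$. It is described by a bounded function $n$ and a real symmetric matrix function $A=(a_{ij})$ with
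\begin{equation}\label{ellip}
c_0^{-1}|\xi|^2\le \xi^{\top}A(x)\xi\le c_0|\xi|^2\qquad\mbox{for $x\in\Omega$, $\xi\in\R^d$}~,
\end{equation}
where $c_0>0$. In the background $A=I$ and $n=1$. Values of the coefficients on $\partial\Omega$ are always taken from inside. An incident wave $v=u^{\In}$ at wave number $k>0$ generates a total field $u=u^{\In}+u^{\Sc}$, which solves $\nabla\cdot A\nabla u+k^2nu=0$ with $u^{\Sc}$ outgoing. If $u^{\Sc}$ vanishes outside $\Omega$, then $u\in H^1(\Omega)$ and $v$ satisfy
\begin{equation}\label{ITEP}
\begin{split}
\nabla\cdot A\nabla u+k^2nu=0,\quad \Delta v+k^2v=0&\qquad\mbox{in $\Omega$}~,\\
u=v,\quad \nu^{\top}A\nabla u=\partial_\nu v&\qquad\mbox{on $\partial\Omega$}~,
\end{split}
\end{equation}
and $v$ continues to solve the Helmholtz equation in a neighborhood of $\overline\Omega$. Theorem 2.1 of \cite{CVX} states that a $C^{1,\alpha}$ boundary then inherits the regularity of $A$ and $n$ near each point $P$ at which
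\begin{equation}\label{nondeg}
\nu^{\top}(A-I)\nabla v(P)\ne0~.
\end{equation}
The precise statement is Theorem \ref{main} below.

\medskip
\noindent
The proof in \cite{CVX} uses the hodograph transform of Kinderlehrer and Nirenberg \cite{KN} to derive a quasilinear equation with a nonlinear boundary condition. After checking ellipticity and obliqueness, it invokes the nonlinear regularity theorem of Agmon, Douglis and Nirenberg \cite[Theorem 11.2]{ADN} to reach $C^{2,\alpha}$, a bootstrap to reach $C^\infty$, and Morrey's theory \cite{Morrey} to reach analyticity. The survey \cite{CVsurvey} describes the same route. Garde and Vogelius \cite{GV} give an elementary argument for certain media obtained by a change of variables, but for the remaining media of that type they too rely on \cite[Theorem 11.2]{ADN}.

\medskip
\noindent
We keep the hodograph map and dispense with the subsequent steps. The equation and the conormal condition together form one integral identity, which does not depend on how $\Omega$ is parametrized. Translating the hodograph variables along the boundary by a vector $t$ therefore gives a family of solutions to an equation in which $t$ is a parameter. By the inverse function theorem this family is as regular in $t$ as the coefficients allow. Since $t$ is a translation, regularity in $t$ is regularity of the boundary.

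\medskip
\noindent
The device of turning a translation into a parameter is not ours. It goes back to Masuda \cite{Masuda} and Angenent \cite{Angenent}, and localized translations like those below appear in the work of Escher, Pr\"uss and Simonett \cite{EPS}. The closest precedent is the paper of Koch, Leoni and Morini \cite{KLM}, where the implicit function theorem is combined with a hodograph transform to prove analyticity of free boundaries; see also Fotouhi and Koch \cite{FK}. Our contribution is the observation that, for the weak form of \eqref{ITEP}, the device works directly in $C^{1,\alpha}$ and yields the entire theorem.

\section{The Weak Hodograph Transform and the Main Result}\label{sec:main}

Let $\Omega$ be of class $C^{1,\alpha}$, $0<\alpha<1$. As in \cite{CVX}, a function of a given class on $\overline\Omega$ is the restriction of a function of that class on a neighborhood of $\overline\Omega$. To treat all cases together, we let $m$ stand for an integer $\ell\ge1$, for $\infty$, or for $\omega$ (real analytic), with $m+1=m$ in the last two cases, and we assume that
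\[
A\in C^{m+1}(\overline\Omega)\qquad\mbox{and}\qquad n\in C^{m}(\overline\Omega)~.
\]
The functions $u$, $v$ and $n$ may be complex valued. Test functions are real, the dot product involves no conjugation, and all Banach spaces are regarded as real. We use three textbook facts.

\begin{itemize}
\item[(D)] \emph{The Dirichlet problem} \cite[Theorem 8.15 and Corollary 8.36]{GT}. If $w\in H^1_0(\Omega)$ and $|\nabla\cdot A\nabla w|\le C(|w|+1)$, then $w\in C^{1,\alpha}(\overline\Omega)$.\footnote{For complex $w$, Kato's inequality gives $-\nabla\cdot A\nabla|w|\le C(|w|+1)$ in the weak sense, so $|w|$ is bounded by the first cited result. The second then applies to $\RE w$ and $\IM w$.}

\item[(N)] \emph{The conormal problem with constant coefficients.} Let $D$ be a bounded smooth domain, $E\subset D$ a nonempty open set, and $M$ a constant real matrix, not necessarily symmetric, with $\xi^\top M\xi>0$ for $\xi\neq0$. For real $G\in C^{\alpha}(\overline D)^d$ and $g\in L^\infty(D)$ there is exactly one $\eta\in H^1(D)$ with
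\[
\int_D M\nabla\eta\cdot\nabla\phi+\int_E\eta\phi=\int_D\big(G\cdot\nabla\phi+g\phi\big)\qquad\mbox{for all $\phi\in H^1(D)$}~,
\]
and $\eta\in C^{1,\alpha}(\overline D)$. This is the Lax--Milgram lemma together with linear Schauder theory \cite[Theorem 3.16]{Tro}; see also \cite[Chapter 5]{Lie}.

\item[(I)] \emph{The inverse function theorem} \cite[Section 15]{Dei}. A $C^m$ map between Banach spaces, whose derivative at some point is bijective, restricts to a $C^m$ diffeomorphism between open neighborhoods of that point and of its image.
\end{itemize}

\medskip
\noindent
\textbf{The weak form.}
Set $w=u-v$, $F=(A-I)\nabla v$, $c=-k^2n$ and $f=k^2(1-n)v$. Since $v$ is real analytic near $\overline\Omega$, we have $F\in C^{m+1}$ and $c,f\in C^m$ there. Problem \eqref{ITEP} says that $w\in H^1_0(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\Big\{(A\nabla w+F)\cdot\nabla\varphi+(cw+f)\varphi\Big\}\,dx=0\qquad\mbox{for all $\varphi\in H^1(\Omega)$}~.
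\end{equation}
Note that $\varphi$ need not vanish on $\partial\Omega$. In particular $\nabla\cdot A\nabla w=cw+f-\nabla\cdot F$, so $w\in C^{1,\alpha}(\overline\Omega)$ by (D), and $\nu\cdot(A\nabla w+F)=0$ at every point of $\partial\Omega$.

Let $P\in\partial\Omega$ satisfy \eqref{nondeg}. Choose orthonormal coordinates $x=(x_1,x')$ with $P=0$ and $\nu(0)=-e_1$. As $w$ vanishes on $\partial\Omega$, we have $\nabla w(0)=\lambda e_1$ for some $\lambda\in\C$, and the conormal condition gives $\lambda\,a_{11}(0)=\nu\cdot F(0)\ne0$. Dividing $u$ and $v$ by $\lambda$, we may assume that $\nabla w(0)=e_1$.

Extend $w$ as a $C^{1,\alpha}$ function across $\partial\Omega$. The hodograph map $H(x)=(\RE w(x),x')$ has $DH(0)=I$, so it is a $C^{1,\alpha}$ diffeomorphism between neighborhoods of $0$. It takes $\Omega$ locally onto $\{y_1>0\}$ and $\partial\Omega$ onto $\{y_1=0\}$. The function $\zeta=(w-x_1)\circ H^{-1}$ is of class $C^{1,\alpha}$, it satisfies $\zeta(0)=0$ and $\nabla\zeta(0)=0$, and
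\begin{equation}\label{hod}
H^{-1}(y)=y-\RE\zeta(y)\,e_1~,\qquad w\big(H^{-1}(y)\big)=y_1+\im\IM\zeta(y)~.
\end{equation}
Near $0$ the boundary is the graph $x_1=-\zeta(0,x')$. It is thus the regularity of $\zeta(0,\cdot)$ that we must establish.

\medskip
\noindent
\textbf{An equation with parameters.}
Let $B_r$ be the ball of radius $r$ about $0$. Fix a bounded smooth domain $D$ with $B_2\cap\{y_1>0\}\subset D\subset\{y_1>0\}$, and put $E=D\setminus\overline{B_1}$. Fix also a real $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and define
\[
\Phi_t(y)=y+\chi(y)\,(0,t)~,\qquad t\in\R^{d-1}~.
\]
For small $t$ this is a diffeomorphism of $\R^d$ which preserves $y_1$ and is the identity outside $\supp\chi$. Hence it maps $D$ onto $D$.

Let $\cX=C^{1,\alpha}(\overline D;\C)$, and let $\cY$ be the space of functionals on $H^1(D)$ of the form
\begin{equation}\label{Y}
\phi\mapsto\int_D\big(G\cdot\nabla\phi+g\phi\big)\,dy~,\qquad G\in C^\alpha(\overline D;\C^d),\quad g\in L^\infty(D;\C)~.
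\end{equation}
With the infimum of $\|G\|_{C^\alpha}+\|g\|_{L^\infty}$ over all representations as norm, $\cY$ is the quotient of a Banach space by a closed subspace, and so a Banach space. For $(\eps,t,Z)$ near the origin of $\R\times\R^{d-1}\times\cX$ we imitate \eqref{hod} and write
\[
X=\Phi_t-(\RE Z)\,e_1~,\qquad W=y_1+\im\IM Z~,\qquad Q=(DX)^{-\top}~.
\]
We define $\cF(\eps,t,Z)\in\cY$ by
\begin{equation}\label{F}
\begin{split}
\cF(\eps,t,Z)[\phi]={}&\int_D\big(A(\eps X)\,Q\nabla W+F(\eps X)\big)\cdot Q\nabla\phi\;\det DX\,dy\\
&+\eps\int_D\big(\eps\,c(\eps X)\,W+f(\eps X)\big)\,\phi\;\det DX\,dy+\int_E Z\phi\,dy~.
\end{split}
\end{equation}
The first two terms are the integral in \eqref{weak} after the substitution $x=\eps X(y)$, $w=\eps W$, $\varphi=\eps\phi$, divided by $\eps^d$. The last term only serves to remove the constants from the kernel of the linearization.

The map $\cF$ has the following two properties, whose short verification is given in the Appendix:
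\begin{itemize}
\item[(a)] $\cF$ is of class $C^m$ near the origin;
\item[(b)] $D_Z\cF(0,0,0):\cX\to\cY$ is bijective.
\end{itemize}
By (I), the map $\cG(\eps,t,Z)=(\eps,t,\cF(\eps,t,Z))$ is therefore a $C^m$ diffeomorphism from a neighborhood $\cN$ of the origin onto an open set.

\medskip
\noindent
\textbf{A family of solutions.}
For small $\eps>0$ put
\[
\zeta_\eps(y)=\eps^{-1}\zeta(\eps y)\qquad\mbox{and}\qquad Z_t=\zeta_\eps\circ\Phi_t~.
\]
Since $\zeta$ and $\nabla\zeta$ vanish at $0$, we have $\|Z_t\|_{\cX}\le C\|\zeta_\eps\|_{\cX}\le C'\eps^\alpha$, uniformly for small $t$. We may thus fix $\eps>0$ and $t_0>0$ such that $(\eps,t,Z_t)\in\cN$ whenever $|t|<t_0$. No continuity of $Z_t$ with respect to $t$ is needed for this.

The main point is that \emph{$\cF(\eps,t,Z_t)$ does not depend on $t$}. Indeed, $\Psi_t=H^{-1}\circ(\eps\Phi_t)$ is an orientation preserving $C^1$ diffeomorphism of $D$ onto the set $U=H^{-1}(\eps D)\subset\Omega$, which is the same for all $t$. For $Z=Z_t$, the identities \eqref{hod} read $\eps X=\Psi_t$ and $\eps W=w\circ\Psi_t$. Moreover $Z_t=\zeta_\eps$ on $E$. Given $\phi\in H^1(D)$, we put $\varphi_t=\eps\,\phi\circ\Psi_t^{-1}$ and change variables in \eqref{F} to obtain
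\[
\cF(\eps,t,Z_t)[\phi]=\eps^{-d}\int_U\Big\{(A\nabla w+F)\cdot\nabla\varphi_t+(cw+f)\varphi_t\Big\}\,dx+\int_E\zeta_\eps\phi\,dy~.
\]
The difference $\varphi_t-\varphi_0$ vanishes outside the compact set $H^{-1}(\eps\supp\chi)$, and this set does not meet $\Omega\cap\partial U$. Its extension by zero thus belongs to $H^1(\Omega)$. Using it as test function in \eqref{weak} gives $\cF(\eps,t,Z_t)=\cF(\eps,0,Z_0)$, as claimed. Consequently
\[
(\eps,t,Z_t)=\cG^{-1}\big(\eps,t,\cF(\eps,0,Z_0)\big)\qquad\mbox{for $|t|<t_0$}~,
\]
and $t\mapsto Z_t$ is a $C^m$ map with values in $C^{1,\alpha}(\overline D;\C)$.

It remains to restrict this map to the boundary. With $h(y')=\zeta_\eps(0,y')$ we have
\[
h(y'+t)=Z_t(0,y')\qquad\mbox{for $|y'|<1/2$, $|t|<t_0$}~.
\]
Evaluation at a point is a bounded linear functional on $\cX$, so $h$ is of class $C^m$ on $\{|y'|<1/2\}$. This settles the cases $m=\infty$ and $m=\omega$. If $m=\ell$, then for each multi-index $\gamma$ of length $\ell$
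\[
\partial^\gamma h(y')=\big(\partial_t^\gamma Z_t\big|_{t=0}\big)(0,y')~,\qquad\mbox{where}\quad\partial_t^\gamma Z_t\big|_{t=0}\in C^{1,\alpha}(\overline D;\C)~,
\]
and so $h$ is of class $C^{\ell+1,\alpha}$. Since $\partial\Omega$ is given near $P$ by $x_1=-\eps h(x'/\eps)$, we have proved the following result.

\begin{theorem}[{\cite[Theorem 2.1]{CVX}}]\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$, and let $A$ satisfy \eqref{ellip}. Assume that $(u,v)$ solves \eqref{ITEP}, that $\Delta v+k^2v=0$ in a neighborhood of $\overline\Omega$, and that \eqref{nondeg} holds at $P\in\partial\Omega$.
\begin{enumerate}
\item If $A\in\big(C^{\ell+1,\alpha}(\overline\Omega)\big)^{d\times d}$ and $n\in C^{\ell,\alpha}(\overline\Omega)$ for an integer $\ell\ge1$, then $\partial\Omega$ is $C^{\ell+1,\alpha}$ near $P$.
\item If $A$ and $n$ are $C^\infty$ on $\overline\Omega$, then $\partial\Omega$ is $C^\infty$ near $P$.
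\item If $A$ and $n$ are real analytic on $\overline\Omega$, then $\partial\Omega$ is real analytic near $P$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the first assertion we used only that $A\in C^{\ell+1}$ and $n\in C^{\ell}$, and not the H\"older continuity of their highest derivatives. The proof also covers complex $n$, for which \eqref{ITEP} does not split into real and imaginary parts. When $w$ is real, one may take $Z$ real and $W=y_1$ throughout.
\end{remark}

\section{Concluding Remarks}

\subsection{The Boundary Condition}
In \cite{CVX} the interior equation and the boundary condition are transformed separately, and the outcome is a nonlinear oblique derivative problem. For free boundary problems of Bernoulli type, passing from $C^{1,\alpha}$ to $C^{2,\alpha}$ in such a problem calls for some care; see the appendix of Kriventsov and Lin \cite{KL}. Here the flux across $\partial\Omega$ is the normal component of the vector field $F$, so the boundary condition is contained in \eqref{weak} and never has to be transformed. Its obliqueness survives only as the antisymmetric matrix $K$ in \eqref{L} below, which has no effect on coercivity.

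\subsection{The Role of the Hypotheses}
Condition \eqref{nondeg} enters once, to ensure that $\nabla w(P)\neq0$. It cannot simply be omitted: the push-forward media discussed in \cite{CVX,GV} do not scatter any wave, whatever the shape of $\Omega$. The $C^{1,\alpha}$ assumption is what makes $\zeta_\eps$ small in a space where (N) is available, and our argument does not remove it. For the passage from Lipschitz to $C^{1,\alpha}$ boundaries, under a suitable non-degeneracy condition, we refer to Kow, Salo and Shahgholian \cite{KSS}.

\section*{Appendix}

We verify the two properties of $\cF$ used in Section \ref{sec:main}.

\medskip
\noindent
\emph{Proof of} (a). The functional \eqref{F} has the form \eqref{Y} with
\begin{align*}
G&=\det DX\;Q^{\top}\big(A(\eps X)\,Q\nabla W+F(\eps X)\big)~,\\
g&=\eps\det DX\,\big(\eps\,c(\eps X)\,W+f(\eps X)\big)+\mathbf{1}_E\,Z~.
\end{align*}
The map $(t,Z)\mapsto(X,W)$ is continuous and affine into $C^{1,\alpha}$, and $DX=I$ at the origin. Products, determinants and the inversion of matrices near $I$ are analytic operations over the Banach algebra $C^\alpha(\overline D)$. Only the compositions with $\eps X$ remain to be considered.

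If $q$ is of class $C^m$ near $0\in\R^d$, then $Y\mapsto q\circ Y$ is a $C^m$ map from a neighborhood of zero in $C(\overline D;\R^d)$ into $C(\overline D;\C)$. For $m\le\infty$ this follows from Taylor's formula and the uniform continuity of the derivatives of $q$; the $j$-th derivative at $Y$ acts pointwise as $(D^jq)\circ Y$. For $m=\omega$ one substitutes $Y$ into the power series of $q$. If $q$ is of class $C^{m+1}$, we apply this to both $q$ and $\nabla q$. In view of $\nabla(q\circ Y)=DY^\top(\nabla q)\circ Y$, the map $Y\mapsto q\circ Y$ is then of class $C^m$ from a neighborhood of zero in $C^1$ into $C^1\subset C^\alpha$.

Now $Y=\eps X$ is a continuous polynomial in $(\eps,t,Z)$ which vanishes at the origin. Since $A,F\in C^{m+1}$ and $c,f\in C^m$, both $G\in C^\alpha$ and $g\in L^\infty$ are $C^m$ functions of $(\eps,t,Z)$. \qed

\medskip
\noindent
\emph{Proof of} (b). Take $\eps=0$, $t=0$ and write $Z=\eta+\im\theta$. Then $DX=I-e_1\nabla\eta^\top$, so $\det DX=1-\partial_1\eta$ and $Q=I+(1-\partial_1\eta)^{-1}\nabla\eta\,e_1^\top$. It follows that
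\[
Q\nabla W=e_1+\nabla Z+O(\|Z\|_{\cX}^2)~,\qquad \det DX\;Q\nabla\phi=\nabla\phi+\partial_1\phi\,\nabla\eta-\partial_1\eta\,\nabla\phi~,
\]
with the remainder measured in $C^\alpha$. Put $A_0=A(0)$ and $b=A_0e_1+F(0)$. Collecting the terms of \eqref{F} that are linear in $Z$, we find
\begin{equation}\label{L}
\big(D_Z\cF(0,0,0)Z\big)[\phi]=\int_D\big(A_0\nabla Z+K\nabla\eta\big)\cdot\nabla\phi\,dy+\int_EZ\phi\,dy~,\qquad K=e_1b^\top-b\,e_1^\top~.
\end{equation}
We equate this to a given functional \eqref{Y}. The real part of the equation is problem (N) for $\eta$, with $M=A_0+\RE K$ and data $(\RE G,\RE g)$. Since $K$ is antisymmetric, $\xi^\top M\xi=\xi^\top A_0\xi>0$ for $\xi\ne0$, and there is a unique solution $\eta\in C^{1,\alpha}(\overline D)$. The imaginary part is then problem (N) for $\theta$, with $M=A_0$ and data $(\IM G-(\IM K)\nabla\eta,\IM g)$. It too has a unique solution in $C^{1,\alpha}(\overline D)$. \qed

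\end{document}
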